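\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Tel}{\operatorname{Tel}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fI}{\mathfrak I}
\newcommand{\bY}{\mathbf Y}

\title[Differential Galois groups with respect to $x$ and $q$]{Computing differential Galois groups of linear $q$-difference equations with respect to $x$, $q$, and parameters}
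\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an algorithm that computes the differential Galois group of a linear $q$-difference system of any order with rational function coefficients. It allows several derivations, which may act on $x$, on parameters, and on $q$ itself. It returns generators for all the polynomial partial differential relations among the solutions. We also determine which Laurent series solutions satisfy some algebraic differential equation in $x$ and $q$: they are exactly the polynomials in partial theta series.
\end{abstract}

\maketitle

\section{Introduction}

Consider a linear $q$-difference system of arbitrary order $n$,
\begin{equation}\label{system}
Y(qx)=A(x)Y(x),\qquad A\in\GL_n(C(x)),
\end{equation}
where $C$ is the algebraic closure of a finitely generated field such as $\mathbb Q(q,a,b,c)$, and $q\in C^\times$ is not a root of unity. The solutions depend on $x$, on $q$, and on any other parameters that appear in $A$. The polynomial differential equations that they satisfy in these variables are encoded by the differential Galois group $G$ of Hardouin and Singer \cite{HS}. Arreche and Zhang \cite{AZ} computed $G$ when $n=2$ and the only derivation is $\delta=x\frac{d}{dx}$. We remove both restrictions. Theorem~\ref{main} gives an algorithm that computes $G$, and generators for the ideal of all differential relations among the entries of a fundamental matrix, for every $n$ and any finite number of commuting derivations. In particular, one may differentiate with respect to $q$.

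The ordinary Galois group $H$ of \eqref{system}, which records only algebraic relations, was computed by Hendriks \cite{Hen} in order two and studied by Dreyfus and Poulet \cite{DP} in order three. For the shift operator, Feng \cite{Feng} computes $H$ in any order, and Arreche \cite{Arr} computes $G$ in order two. For the derivation $\delta$, the group $G$ is understood when $H$ is large \cite{AS,DHR}. Adamczewski, Dreyfus, and Hardouin \cite{ADH} proved that an irrational Laurent series solution satisfies no algebraic differential equation in $x$. Differentiation with respect to $q$ was brought into the theory by Di Vizio and Hardouin \cite{DVH}. They made $q\frac{d}{dq}$ commute with the $q$-dilation by adjoining a $q$-logarithm, as we do below. They then settled the case of homogeneous equations of order one and gave an integrability criterion in higher order.

The derivative in $q$ produces relations of a new kind. In \cite[Cor.~6.4]{AZ} the unipotent radical of $G$ is trivial, the group of constants, or the whole additive group. Once $q$ varies, it can be the solution space of a product of arbitrarily many heat operators, already for $n=2$ (see \S\ref{heat-ex}). Computing the relations of a given order is therefore not enough: one has to know when to stop. Moreover, the base field acquires a second variable, and left ideals of differential operators are no longer principal.

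Our strategy avoids a case analysis on $H$. We show that, for a formal fundamental matrix $Y$, the nonlinear relations among the entries of $Y$ are governed by the \emph{linear} differential relations among the entries of $\delta(Y)Y^{-1}$. This step is inspired by Etingof's description of $H$ through the connection matrix \cite{Eti}, and it passes through the Lie algebra, as \cite{BCDW} does for differential equations. We then find all the linear relations by creative telescoping, using a generalization of the $q$-discrete residues of Chen and Singer \cite{CS}. Unlike the procedure of \cite{AZ}, ours contains exhaustive searches, and we make no claim about its complexity.

The same tools answer in closed form the question of which solutions satisfy any differential equation in $x$ and $q$. Each \emph{partial theta series}
\begin{equation}\label{theta}
\sum_{i\ge0} i^j\,c^i\,q^{d\binom i2}\,x^{|d|i},\qquad j\in\mathbb Z_{\ge0},\quad c\in C^\times,\quad d\in\mathbb Q^\times,
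\end{equation}
satisfies both a linear $q$-difference equation and a heat equation. Theorem~\ref{classification} shows that these account for all examples. A Laurent series solution of a linear $q$-difference equation, of any order, satisfies an algebraic partial differential equation in $x$ and $q$ if and only if it is a polynomial in series \eqref{theta} with coefficients in some $C(x^{1/\rho})$.

The paper is arranged as follows. In \S\ref{prelim} we fix the setting and list the known algorithms that we use. In \S\ref{simple} we study connections and discrete residues for simple difference modules. In \S\ref{tel} we compute telescopers, and in \S\ref{linear} linear differential relations. In \S\ref{group} we compute $G$. In \S\ref{xq} we prove the classification just described. We finish in \S\ref{examples} with two examples, one of which is the colored Jones equation considered in \cite{AZ}.

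\section{Preliminaries on differential Galois theory for $q$-difference equations}\label{prelim}

\subsection{Derivations}
Let $C$ be an algebraically closed field of characteristic zero with commuting derivations $\Delta=\{\partial_1,\dots,\partial_m\}$. These may vanish or be linearly dependent on $C$. In statements about algorithms, $C$ is the algebraic closure of an explicitly given finitely generated field that is stable under $\Delta$. Fix $q\in C^\times$, not a root of unity, and $\kappa_1,\dots,\kappa_m\in C$ with $\partial_i\kappa_j=\partial_j\kappa_i$. Put
\[
k=C(x),\qquad B=k[\ell],\qquad K=k(\ell).
\]
Define a $C$-linear automorphism $\sigma$ and a $C$-linear derivation $\delta$ of $K$ by $\sigma(x)=qx$, $\sigma(\ell)=\ell+1$, $\delta(x)=x$, and $\delta(\ell)=0$. Extend each $\partial_i$ to $K$ by
\begin{equation}\label{derivations}
\partial_i(\ell)=0,\qquad \partial_i(x)=(\kappa_i+\lambda_i\ell)x,\qquad\text{where }\lambda_i=\partial_i(q)/q.
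\end{equation}
Then $\sigma,\delta,\partial_1,\dots,\partial_m$ commute. Taking $\partial_i|_C=0$ and $\kappa_i=1$ gives $\partial_i=\delta$, as in \cite{AZ}. Taking $\partial_i|_C=q\frac{d}{dq}$ and $\kappa_i=0$ gives differentiation in $q$; here one should think of $x$ as $q^\ell$.

Let $D=C[\Delta]\subset\cD=B[\Delta]\subset K[\Delta]$ be the rings of linear differential operators in the independent symbols $\partial_i$, and let $T=\bigoplus_i C\partial_i$. For $\partial\in T$, define $\kappa_\partial$ and $\lambda_\partial$ by linearity. We write $\partial^\circ$ for the action of $\partial$ on coefficients in $C$ only, so that $\partial=\partial^\circ+(\kappa_\partial+\lambda_\partial\ell)\delta$. This formula also defines $\partial$ on $C((x))[\ell]$.

\subsection{Formal solutions}
Let $\Gamma\subset C^\times$ be a finitely generated group containing $q$, and let $\Lambda=\{cx^d\mid c\in\Gamma,\ d\in\mathbb Z\}$. Let $\cU$ be the ring obtained from $C((x))[\ell]$ by adjoining symbols $e_a$ for $a\in\Lambda$, subject to $e_ae_b=e_{ab}$ and $e_q=x$. Thus
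\[
\cU=\bigoplus_{a\in\Lambda/q^{\mathbb Z}}C((x))[\ell]\,e_a\ \supset\ \cE:=\bigoplus_{a\in\Lambda/q^{\mathbb Z}}B\,e_a.
\]
Choose a homomorphism $\nu:\Gamma\to\mathbb Q$ with $\nu(q)=1$. For $a=cx^d$, set $\sigma(e_a)=ae_a$ and
\begin{equation}\label{ea}
\delta(e_a)=(\nu(c)+d\ell)e_a,\qquad
\partial(e_a)=\Bigl(\ell\,\frac{\partial c}{c}+d\lambda_\partial\binom{\ell}{2}\Bigr)e_a+\kappa_\partial\,\delta(e_a).
\end{equation}
These formulas respect the relations, and the operators still commute.

We use the following facts from \cite[Cor.~1.24 and Ch.~12]{vdPS}. The ring $\cU$ is a Picard--Vessiot (PV) ring over $C((x))$, and its total ring of fractions has $\sigma$-constants $C$. Hence every fundamental matrix with entries there generates a PV ring over $k$ or $K$. In particular, $\cE$ is $\sigma$-simple. After replacing $x$ and $q$ by $\rho$-th roots and choosing $\Gamma$ suitably, \eqref{system} has a fundamental matrix $Y\in\GL_n(\cU)$ whose $i$-th column has entries in $C((x))[\ell]e_{a_i}$. We fix such a $Y$. This \emph{ramification} preserves the form of \eqref{derivations}.

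By a \emph{difference module} we mean a finite-dimensional $k$-vector space with a bijective semilinear action of $\sigma$, all of whose composition factors have fundamental matrices over $\cU$. This class is closed under subquotients, extensions, duals, and tensor products. Morphisms commute with $\sigma$, and ``$\sigma$-stable'' means stable under $\sigma^{\pm1}$.

Call an element of $\cU$ \emph{holonomic} if it lies in a difference module. If $v_1,\dots,v_p$ span a difference module, then so do the $v_i$, $\ell v_i$, and $\partial v_i$ together (cf.~\cite{GV}). So the holonomic elements form a ring stable under $\Delta$ and $\delta$.

\begin{lem}\label{ramis}
A holonomic $f\in\cU$ that is annihilated by a nonzero element of $B[\delta]$ belongs to $\cE$.
\end{lem}

\begin{proof}
Write $f=\sum f_ae_a$. Each $f_a\in C((x))[\ell]$ is annihilated by nonzero elements of $k[\sigma]$ and of $B[\delta]$. Comparing highest powers of $\ell$, we see that its leading coefficient $g\in C((x))$ satisfies both a linear $q$-difference equation and a linear differential equation over $k$. Such a series is rational, by a theorem of Ramis \cite{Ram} in the form \cite[Cor.~3]{SS}. (That result is stated over $\mathbb C$, in which our countably many coefficients can be embedded.) Now subtract the leading term of $f_a$ and induct on the degree in $\ell$.
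\end{proof}

\subsection{The differential Galois group}
Let $R=K\{Y,1/\det Y\}$ be the $\Delta$-ring generated by $Y$. Let $I\subset K\{Z,1/\det Z\}$ be the ideal of differential polynomials that vanish at $Y$. We write $R_r$ and $I_r$ for the parts involving derivatives of order at most $r$. With $t=(t_1,\dots,t_m)$, the map
\[
j_r(f)=\sum_{|\alpha|\le r}\partial^\alpha(f)\,t^\alpha/\alpha!
\]
is a ring homomorphism modulo $(t)^{r+1}$. The matrix $\bY=j_r(Y)$ satisfies $\sigma(\bY)=j_r(A)\bY$, so $R_r$ is a PV ring over $K$. Its Galois group $H_r$ is an algebraic subgroup of $\GL_n(C[t]/(t)^{r+1})$, via $\gamma(\bY)=\bY g_\gamma$. We put $H=H_0$. The maps $H_{r+1}\to H_r$ are surjective with unipotent kernels.

Let $\fI_r$ be the ideal of $H_r$, and let $\fI=\bigcup_r\fI_r\subset C\{Z,1/\det Z\}$. By the torsor theorem \cite[Thm.~1.13]{vdPS}, the substitution $Z\mapsto YZ$ carries $R\otimes_KI_r$ onto $R\otimes_C\fI_r$. It commutes with $\Delta$, so $\fI$ is a $\Delta$-ideal.

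Let $\hat C\supset C$ be $\Delta$-closed. The ring $\hat C(x,\ell)\otimes_KR$ is a union of PV rings, hence $\sigma$-simple. It is therefore the $\sigma\Delta$-PV ring of \cite{HS}, and the \emph{differential Galois group} of \eqref{system} is
\[
G=\{g\in\GL_n(\hat C)\mid j_r(g)\in H_r(\hat C)\text{ for all }r\}.
\]
It is Zariski-dense in $H(\hat C)$ by \cite[Prop.~6.21]{HS}.

We identify $D^{n^2}$ with the linear differential polynomials in $Z$. Those of order at most $r$ are the linear forms on $\mathfrak{gl}_n(C[t]/(t)^{r+1})$. Let $J_r$ be the annihilator of $\fh_r=\Lie H_r$. Then $J=\bigcup_rJ_r$ consists of the linear parts at the identity of the elements of $\fI$. So $J$ is a $D$-submodule of $D^{n^2}$, and $J_r$ is its part of order at most $r$. Ramification replaces $H_r$ by a subgroup of finite index, so it does not change $J$.

\begin{lem}\label{order}
If $J_r$ generates $J$, then $\fI_r$ and $I_r$ generate $\fI$ and $I$ as $\Delta$-ideals.
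\end{lem}

\begin{proof}
The $\Delta$-ideal $\fI'\subset\fI$ generated by $\fI_r$ is a Hopf ideal. By Cartier's theorem, its part of order at most $p$ is the ideal of an algebraic group $H_p'\supset H_p$. The maps $H'_{p+1}\to H'_p$ are surjective, and $H'_0=H$. The linear parts of the elements of $\fI'$ form a $D$-submodule of $J$ containing $J_r$, hence all of $J$. Thus $\Lie H'_p=\fh_p$.

The kernels of $H_p\to H$ and $H'_p\to H$ are unipotent, hence connected, and they have the same dimension. So $H'_p=H_p$ for all $p$, and $\fI'=\fI$. The claim about $I$ follows by the substitution $Z\mapsto YZ$, since $R$ is faithfully flat over $K$.
\end{proof}

\subsection{Known algorithms}
We take the following as given.

\smallskip\noindent(A1) One can compute the $\mathbb Q$-linear relations and the multiplicative relations among finitely many elements of $C^\times$. For the latter, comparing divisors reduces the problem to number fields, where \cite{Mas} applies. In particular, one can solve $q^j=c$ for $j\in\mathbb Z$.

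\smallskip\noindent(A2) Given elements $w_1,\dots,w_p$ of a difference module $V$, one can find all $c_i\in C$ and $f\in V$ with $\sum c_iw_i=\sigma(f)-f$ \cite{Abr}. One can also compute a composition series of $V$ \cite{APP,BP}.

\smallskip\noindent(A3) The rings $\cD$, $K[\Delta]$, and $D[\xi_1,\xi_2]$, with the $\xi_i$ central, are left Noetherian domains of Poincar\'e--Birkhoff--Witt type. Gr\"obner bases \cite{BGV} allow one to test membership in submodules of free modules, to compute kernels, and to eliminate the $\xi_i$.

One can also eliminate derivations. Let $T'\subset T$ be a subspace closed under brackets. Its reduced echelon basis $\Delta'$ commutes, because the brackets have zero pivot coordinates. The non-pivot elements $\eta=(\eta_1,\eta_2,\dots)$ of $\Delta$ span a complement of $T'$. Order the monomials in $\ell,\Delta',\eta$ first by degree in $\eta$ and then by degree in $\Delta'$. With this order one can intersect a submodule of $\cD^p$ with $B[\Delta']^p$.

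\smallskip\noindent(A4) Using (A1), one can compute the smallest algebraic Lie algebra containing a given Lie algebra of matrices \cite{FG}.

\smallskip\noindent(A5) The Newton polygon method yields $\rho$, the $a_i$, and any number of terms of $Y$. One can then compute the $C$-linear relations among holonomic elements that are given by expansions and a common annihilator $0\ne L\in k[\sigma]$. Indeed, let $x^v\chi(\sigma)$ be the lowest term in $x$ of $e_a^{-1}Le_a$. If $L(f_ae_a)=0$ and $f_a\ne0$ has $x$-adic valuation $j$, then $\chi(q^j)=0$. By (A1), this bounds the number of terms to be examined.

\section{Connections and discrete residues for simple modules}\label{simple}

In this section $V$ is a simple difference module and $M=V[\ell]=B\otimes_kV$.

\begin{lem}\label{schur}
The $B$-module $M$ has no $\sigma$-stable submodules other than $0$ and $M$. If $V'$ is also simple, then $\Hom(V[\ell],V'[\ell])=\Hom(V,V')$. In particular, $\operatorname{End}(M)=C$.
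\end{lem}

\begin{proof}
Let $\phi=\sum_{j\le p}\ell^j\phi_j:V\to V'[\ell]$ be a morphism with $\phi_p\ne0$. Then $\phi_p$ is an isomorphism, which we may take to be the identity. If $p>0$, then $f=\operatorname{tr}\phi_{p-1}\in k$ satisfies $\sigma(f)-f=-p\dim V$. This is impossible, because the expansion of $\sigma(f)-f$ at $0$ has no constant term. So $p=0$, which proves the second claim.

A nonzero $\sigma$-stable submodule of $M$ contains a simple difference module. By what we just proved, that module is $V$.
\end{proof}

\begin{defn}
A \emph{connection} on $M$ along $\partial$ is an additive map $\nabla:M\to M$ that commutes with $\sigma$ and satisfies $\nabla(bv)=\partial(b)v+b\nabla(v)$ for $b\in B$. We write $T_V$ for the set of $\partial\in T$ along which $M$ has a connection. We call $V$ \emph{elementary} if $V\simeq ke_a$ for some $a\in\Lambda$.
\end{defn}

The set $T_V$ is a subspace closed under brackets. Put $D_V=C[T_V]\subset D$ and $\cD_V=B[T_V]\subset\cD$. If $V$ is elementary, then $T_V=T$, and \eqref{ea} makes $M$ a $\cD$-module. We can decide whether $V$ is elementary by examining zeros and poles when $\dim V=1$.

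Until the end of \S\ref{linear} we assume that
\begin{equation}\label{s}
\text{there is }s\in C^\times\text{ with }\partial_i(s)=\kappa_is\text{ for all }i.
\end{equation}
This assumption enters only through part (2) of the next result, and it is unnecessary when $T_V=0$.

\begin{prop}\label{rigid}
Suppose that $V$ is not elementary.
\begin{enumerate}
\item There is no connection on $M$ along $\delta$, and $\partial(q)=0$ for all $\partial\in T_V$. The space $T_V$ is computable.
\item Let $C'\subset C$ be the field of constants of $T_V$. One can compute a basis $v$ of $V$ such that $\sigma(v)=cA_0v$, with $c\in C^\times$ and $A_0$ a matrix over $C'(x/s)$. Setting $\partial(v)=\ell\frac{\partial c}{c}v$ makes $M$ a $\cD_V$-module on which $T_V$ commutes with $\sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Suppose $\nabla$ is a connection along $\delta$. If $\phi:M\to\cU$ is a morphism, then so is $\delta\phi-\phi\nabla$. The sum of the images of all such $\phi$ is therefore a nonzero finitely generated $B$-module that is stable under $\delta$. By Lemma~\ref{ramis} it lies in $\cE$. By Lemma~\ref{schur}, $V$ is elementary, a contradiction.

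Now let $\nabla$ be a connection along $\partial\in T$. The operator $\frac{d}{d\ell}$ on $M$ commutes with $\sigma$, so $[\frac{d}{d\ell},\nabla]$ is a connection along $\lambda_\partial\delta$. Hence $\lambda_\partial=0$, and this commutator is an endomorphism $\mu\in C$. The operator $\nabla^0=\nabla-\mu\ell$ commutes with $\frac{d}{d\ell}$, so it preserves $V$. It satisfies
\begin{equation}\label{twist}
\nabla^0\sigma=\sigma(\nabla^0+\mu).
\end{equation}
In a basis $v$ with $\sigma(v)=A_Vv$ and $\nabla^0(v)=Pv$, this reads
\begin{equation}\label{lax}
\partial(A_V)+A_VP=\sigma(P)A_V+\mu A_V.
\end{equation}
Conversely, a solution of \eqref{lax} with $\lambda_\partial=0$ and $P$ over $k$ defines a connection. The equation is linear in $(\partial,\mu,P)$, so (A2) computes $T_V$.

(2) Rename $x/s$ as $x$, so that $T_V$ annihilates $x$. Choose $\nabla_i=\nabla_i^0+\mu_i\ell$ as above along a commuting basis $\partial'_i$ of $T_V$. Each $[\nabla_i,\nabla_j]$ is an endomorphism of $M$. Comparing coefficients of $\ell$ shows that $[\nabla_i^0,\nabla^0_j]\in C$.

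We claim that, at every point of $\mathbb P^1(C)$, some lattice in $V$ over the local ring is stable under all the $\nabla_i^0$. The lattice spanned by a fixed basis works at all but finitely many points. By \eqref{twist}, $\sigma^{\pm1}$ carries stable lattices to stable lattices. This proves the claim on $C^\times$.

At $0$, the formal classification \cite[Ch.~12]{vdPS} gives a basis over some $C((x^{1/\rho}))$ in which $A_V$ is block diagonal, with blocks $x^dA_d$ for distinct $d$. Each $A_d$ is constant, and no ratio of its eigenvalues is a nontrivial power of $q^{1/\rho}$. Comparing valuations in \eqref{lax} shows that the off-diagonal blocks of $P$ vanish. In a diagonal block, the coefficient $P_j$ of $x^j$ with $j\ne0$ satisfies $A_dP_j=q^jP_jA_d$, so it vanishes too. Thus $P$ is constant. The $C[[x^{1/\rho}]]$-span of this basis therefore meets $V$ in a stable lattice. The same argument applies at $\infty$.

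These lattices define a vector bundle on $\mathbb P^1$. After twisting by a large multiple of $\infty$, its global sections form a finite-dimensional $C$-space $W$ that spans $V$ and is stable under the $\nabla^0_i$. Add scalars to the $\nabla_i^0$ so that their matrices in a basis of $W$ have trace zero. The scalars $[\nabla^0_i,\nabla^0_j]$ then have trace zero, so they vanish.

Hence $W$ acquires a horizontal basis over a differential Picard--Vessiot extension $\tilde C$ of $C$, whose field of constants is $C'$. Extract from it a basis of $\tilde C(x)\otimes_kV$. In this basis \eqref{lax} becomes $\partial'_i(A_V)=\mu_iA_V$. If $c$ is a nonzero Laurent coefficient of an entry of $A_V$, then $A_0=A_V/c$ has entries in $C'(x)$.

By the Nullstellensatz, $c$ and the coefficients of the change of basis can be specialized to $C$, with $A_0$ unchanged. So a basis as in (2) exists, and we can find one by exhaustive search. The last assertion is a direct computation.
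\end{proof}

From now on $M$ carries the $\cD_V$-module structure just described.

\begin{defn}
A \emph{block} is a $D_V$-module $C[\xi]\omega$ that is free of rank one over a polynomial ring $C[\xi]$ in finitely many variables, with
\[
\partial(f\omega)=(\partial^\circ f+h_\partial f)\,\omega\qquad(f\in C[\xi],\ \partial\in T_V)
\]
for some $h_\partial\in C[\xi]$.
\end{defn}

Suppose that $0\neq v\in V$ satisfies $\partial(v)=h^v_\partial v$ with $h^v_\partial\in C[\ell]$. Then $C[\ell]v$ is a block. For $\beta\in C^\times$, let $P_\beta=C[\delta]\cdot\frac{\beta}{x-\beta}$, which is the space of polar parts at $\beta$. Since $\frac{\beta}{x-\beta}$ is a function of $x/\beta$, the space $P_\beta[\ell]v$ is a block in two variables $\ell$ and $\xi$. Here $\xi$ acts as $\delta$ on $P_\beta$, and
\begin{equation}\label{polar}
h_\partial=h_\partial^v+\Bigl(\kappa_\partial+\lambda_\partial\ell-\frac{\partial\beta}{\beta}\Bigr)\xi.
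\end{equation}

The next result generalizes the $q$-discrete residues of \cite{CS}. What matters for us is that the complement of the summable elements is stable under differentiation.

\begin{prop}\label{residues}
There are blocks $S_j\subset M$, each in at most two variables, such that
\begin{equation}\label{decomp}
M=(\sigma-1)M\oplus\bigoplus_jS_j.
\end{equation}
The blocks can be enumerated, and the decomposition of any element can be computed. If $V=ke_a$ with $a=cx^d$, the blocks are the $P_\beta[\ell]e_a$, for one $\beta$ in each $q^{\mathbb Z}$-orbit of $C^\times$, and the $C[\ell]x^je_a$ for $0\le j<|d|$.
\end{prop}

\begin{proof}
We use two elementary remarks. First, suppose that $\sigma^{\mathbb Z}$ freely permutes the summands of a direct sum. Then $\sigma-1$ is injective, and choosing one summand in each orbit gives a complement to its image. Second, suppose that $M'\subset M$ is $\sigma$-stable and $\sigma-1$ is injective on $M/M'$. Then a complement for $M'$, together with a lift of a complement for $M/M'$, is a complement for $M$.

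Let $V=ke_a$, and take $M'=C[x,x^{-1},\ell]e_a$. The quotient $M/M'$ is the direct sum of the images of the $P_\beta[\ell]e_a$, and these are freely permuted. If $d\ne0$, so are the summands $C[\ell]x^je_a$ of $M'$. If $d=0$, then $\sigma-1$ is surjective on $M'$, because $cq^j\sigma-1$ is surjective on $C[\ell]$.

Now let $V$ be non-elementary. Take the basis $v_i$ of Proposition~\ref{rigid}(2), and rename $x/s$ as $x$. Let $V_0=\bigoplus_i C'(x)v_i$. Its $C$-span $CV_0$ is $\sigma$-stable and consists of the vectors whose finite poles lie in $C'$. Take $M'=CV_0[\ell]$. As before, $M/M'$ contributes the blocks $P_\beta[\ell]v_i$, for one $\beta$ in each $q^{\mathbb Z}$-orbit of $C\setminus C'$.

Choose $w_j\in V_0$ whose classes form a $C$-basis of $CV_0/(\sigma-1)CV_0$. Since $\sigma-1$ is injective on $V$, induction on the degree in $\ell$ gives $M'=(\sigma-1)M'\oplus\bigoplus_jC[\ell]w_j$. Each $C[\ell]w_j$ is a block, with $h_\partial=\ell\,\partial c/c$.

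To enumerate the $w_j$, run through $V_0$ and keep each element that is independent of its predecessors modulo $(\sigma-1)V$. This is decidable by (A2). It is the right test because $CV_0\cap(\sigma-1)V=(\sigma-1)CV_0$. Orbit representatives are enumerated using (A1). The decomposition of a given element is then found by exhaustive search.
\end{proof}

\section{Telescopers}\label{tel}

For a difference module $W$, the automorphism $\sigma$ acts on the free $\cD$-module $\cD\otimes_kW$ and commutes with $\Delta$.

\begin{defn}
A \emph{coherent module} is a quotient of some $\cD\otimes_kW$ by a $\sigma$-stable $\cD$-submodule. It is specified by $W$ and finitely many generators of that submodule.
\end{defn}

Filtering $\cD$ by total degree in $\ell$ and $\Delta$ shows that a coherent module is a union of difference modules, whose composition factors are among those of $W$.

Let $V$ be simple and $M=V[\ell]$. For a $D_V$-module $E$, let $T_V$ act on $M\otimes_CE$ by the Leibniz rule, and let $B$ and $\sigma$ act on the first factor. Choose $\eta_1,\eta_2,\ldots\in\Delta$ complementary to $T_V$, as in (A3), and put
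\[
\Ind_V(E)=\cD\otimes_{\cD_V}(M\otimes_CE)=\bigoplus_\alpha\eta^\alpha\otimes(M\otimes_CE).
\]
As a $D$-module with an action of $\sigma$, this is $D\otimes_{D_V}(M\otimes_CE)$. Let $F_p$ be the sum of the terms with $|\alpha|\le p$, and let $F_{-1}=0$. Each $F_p$ is a $\sigma$-stable $\cD_V$-submodule, and it is finitely generated if $E$ is. As a $B$-module with an action of $\sigma$, the quotient $F_p/F_{p-1}$ is a direct sum of copies of $M$.

The next lemma plays the role of the separation into constant and purely non-constant parts in \cite{HMO}.

\begin{lem}\label{socle}
\begin{enumerate}
\item For $p\ge0$, every $B$-linear morphism $\phi:M\to\Ind_V(E)/F_{p-1}$ has image in $F_p/F_{p-1}$.
\item Every $\sigma$-stable $\cD$-submodule of $\Ind_V(E)$ is $\Ind_V(E_0)$ for some $D_V$-submodule $E_0\subset E$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that the image lies in $F_j/F_{p-1}$ with $j>p$. Modulo $F_{j-2}$, write
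\[
\phi(v)=\sum_{|\alpha|=j}\eta^\alpha\otimes\phi_\alpha(v)+\sum_{|\alpha|=j-1}\eta^\alpha\otimes\psi_\alpha(v).
\]
All the $\phi_\alpha$ and $\psi_\alpha$ commute with $\sigma$. Let $1_i$ denote the $i$-th unit multi-index. For $b\in B$ we have $b\eta^\alpha=\eta^\alpha b-\sum_i\alpha_i\eta^{\alpha-1_i}\eta_i(b)$, up to terms of lower order. Hence $\phi_\alpha$ is $B$-linear. By Lemma~\ref{schur}, $\phi_\alpha(v)=v\otimes\epsilon_\alpha$ for some $\epsilon_\alpha\in E$. Moreover,
\[
\psi_\alpha(bv)=b\psi_\alpha(v)-\sum_i(\alpha_i+1)\,\eta_i(b)\,v\otimes\epsilon_{\alpha+1_i}.
\]
For any linear form $\tau:E\to C$, the map $-(1\otimes\tau)\psi_\alpha$ is thus a connection on $M$ along $\sum_i(\alpha_i+1)\tau(\epsilon_{\alpha+1_i})\eta_i$. This element lies both in $T_V$ and in its complement, so it is zero. Therefore all the $\epsilon_\alpha$ vanish, and the image lies in $F_{j-1}/F_{p-1}$. We conclude by descending induction.

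(2) By Lemma~\ref{schur}, the submodule meets $F_0$ in $M\otimes E_0$ for some subspace $E_0$, and $E_0$ is $D_V$-stable. The image of the submodule in $\Ind_V(E/E_0)$ then meets $F_0$ trivially. If this image were nonzero, its first nonzero intersection with an $F_p$ would contain a copy of $M$. This contradicts (1) for $p=0$.
\end{proof}

\begin{cor}\label{filtration}
For every coherent module one can compute a finite filtration by $\sigma$-stable $\cD$-submodules whose quotients have the form $\Ind_V(D_V/\mathfrak a)$, together with the $V$ and generators of the left ideals $\mathfrak a$.
\end{cor}

\begin{proof}
A composition series of $W$ gives a filtration whose quotients are quotients of modules $\cD\otimes_kV$ with $V$ simple. Their presentations are computed by (A3). The map $\cD_V\otimes_BM\to M\otimes_CD_V$ given by $\cL\otimes v\mapsto\cL(v\otimes1)$ is an isomorphism, as one sees by filtering by order. So $\cD\otimes_kV\simeq\Ind_V(D_V)$, and Lemma~\ref{socle}(2) applies.

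To find $\mathfrak a$, write the defining relations as sums of terms $\eta^\alpha\otimes v\otimes\cL$, with $v$ running through a $C$-linearly independent set. The operators $\cL$ that occur generate $\mathfrak a$.
\end{proof}

\begin{prop}\label{telescopers}
Given a coherent module $\cN$ and $w=(w_1,\dots,w_p)\in\cN^p$, one can compute finitely many generators of the $D$-module
\[
\Tel(\cN,w)=\Bigl\{(\cL,f)\in D^p\oplus\cN\ \Big|\ \sum_i\cL_i(w_i)=\sigma(f)-f\Bigr\}.
\]
In particular, taking $p=0$, one can compute generators of $\cN^\sigma$.
\end{prop}

\begin{proof}
First let $\cN=\Ind_V(E)$ with $E=D_V/\mathfrak a$. From \eqref{decomp} we obtain a decomposition of $D$-modules
\[
\cN=(\sigma-1)\cN\oplus\bigoplus_jD\otimes_{D_V}(S_j\otimes_CE).
\]
Write $w_i=\sigma(g_i)-g_i+u_i$ accordingly. Then $(\cL,f)\in\Tel(\cN,w)$ if and only if $\sum\cL_i(u_i)=0$ and $f-\sum\cL_i(g_i)\in\cN^\sigma$. The module $\cN^\sigma$ is $E$ if $V$ is the trivial module $k$, and it is zero otherwise. It remains to find the relations over $D$ among the $u_i$.

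For a block $S=C[\xi]\omega$, the module $S\otimes_CE$ is $E[\xi]$ with $\partial$ acting as $\partial+h_\partial$. So $D\otimes_{D_V}(S\otimes_CE)$ is a cyclic $D[\xi]$-module. Its relations are obtained from the generators of $\mathfrak a$ by substituting $\partial-h_\partial$ for $\partial$. The $u_i$ involve only finitely many blocks, so they lie in a finitely presented $D[\xi_1,\xi_2]$-module; an unused variable acts as zero. By (A3), we compute their relations over $D[\xi_1,\xi_2]$ and eliminate $\xi_1,\xi_2$.

For general $\cN$ we induct on the filtration of Corollary~\ref{filtration}, following the reduction used by Karr \cite{Karr}. Let $\cN_1$ be its first term. Compute generators $(\cL^{(j)},\bar f_j)$ of $\Tel(\cN/\cN_1,\bar w)$, and lift each $\bar f_j$ to $f_j\in\cN$. Put
\[
w'_j=\sum_i\cL^{(j)}_i(w_i)-\sigma(f_j)+f_j\in\cN_1.
\]
The map $(P,g)\mapsto\bigl(\sum_jP_j\cL^{(j)},\ g+\sum_jP_j(f_j)\bigr)$ sends $\Tel(\cN_1,w')$ into $\Tel(\cN,w)$. It is surjective: given $(\cL,f)$, write $(\cL,\bar f)=\sum_jP_j\cdot(\cL^{(j)},\bar f_j)$ and take $g=f-\sum_jP_j(f_j)$.
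\end{proof}

\section{Linear differential relations}\label{linear}

We keep the notation of \S\ref{tel}. For a coherent module $\cN$, the space $\Hom(M,\cN)$ of $B$-linear morphisms is a $D_V$-module, with $(\partial\phi)(v)=\partial(\phi(v))-\phi(\partial v)$.

\begin{lem}\label{hom}
One can compute finitely many generators of the $D_V$-module $\Hom(M,\cN)$.
\end{lem}

\begin{proof}
We first compute a difference module $W\subset\cN$ such that $\cD_VW$ contains the image of every $\phi\in\Hom(M,\cN)$. We induct on the filtration of Corollary~\ref{filtration}, whose first term is $\cN_1=\Ind_{V_1}(E)$. Lifting the answer for $\cN/\cN_1$ gives a difference module $W'$ such that every $\phi$ has image in $\cN'+\cN_1$, where $\cN'=\cD_VW'$.

If $V_1\not\simeq V$, then no subquotient of $\cN_1$ is isomorphic to $M$. So $\phi(M)\subset\cN'$, and we take $W=W'$.

If $V_1\simeq V$, use (A3) to compute the kernel of $\cD_V\otimes_kW'\to\cN/\cN_1$. This gives generators of $\cN'\cap\cN_1$ over $\cD_V$, and hence an integer $p$ with $\cN'\cap\cN_1\subset F_{p-1}$. Then
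\[
(\cN'+\cN_1)/(\cN'+F_{p-1})\simeq\cN_1/F_{p-1},
\]
so $\phi(M)\subset\cN'+F_p$ by Lemma~\ref{socle}(1). We take $W$ to contain $W'$ and generators of $F_p$.

Now $\Hom(M,\cN)=(M^*\otimes_B\cD_VW)^\sigma$, where $M^*$ is the $B$-dual of $M$. The module $M^*\otimes_B\cD_VW$ is a quotient of $\cD_V\otimes_k(V^*\otimes_kW)$, and (A3) gives a presentation of it. It is thus a coherent module in the setting where $\Delta$ is replaced by a commuting basis of $T_V$. Both \eqref{derivations} and \eqref{s} still hold in that setting, so Proposition~\ref{telescopers} applies.
\end{proof}

\begin{prop}\label{linrel}
Let $W$ be a difference module, and let $W\to\cU$ be a morphism whose values can be expanded to any order. Then one can compute generators of the kernel of the induced map $\cD\otimes_kW\to\cU$.
\end{prop}

\begin{proof}
Start with $\cN=\cD\otimes_kW$. If $\cN\to\cU$ is not injective, its kernel contains a simple difference module. So it is injective if and only if, for each composition factor $V$ of $W$, the $C$-linear map
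\begin{equation}\label{hommap}
\Hom(V[\ell],\cN)\to\Hom(V[\ell],\cU)
\end{equation}
is injective. The target has dimension $\dim V$.

Take the generators given by Lemma~\ref{hom}, and form the $C$-spans of their derivatives of increasing order. Either these spans stabilize, or their dimension exceeds $\dim V$. In both cases we obtain a finite-dimensional subspace that meets the kernel of \eqref{hommap} nontrivially whenever that kernel is nonzero.

By (A5), we either verify that all the maps \eqref{hommap} are injective or find some $\phi\ne0$ in one of the kernels. In the latter case, we divide $\cN$ by the $\cD$-submodule generated by $\phi(V)$ and start again. The process stops because $\cD$ is left Noetherian.
\end{proof}

\section{Computing the differential Galois group}\label{group}

We return to the notation of \S\ref{prelim}. Until Theorem~\ref{main}, we assume that the ramification has been carried out. The matrix $X=\delta(Y)Y^{-1}$ has entries in $C((x))[\ell]$ and satisfies
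\begin{equation}\label{X}
\sigma(X)=AXA^{-1}+\delta(A)A^{-1}.
\end{equation}
We will show that $G$ is controlled by the left $K[\Delta]$-module
\[
\cJ=\{\cL\in K[\Delta]^{n^2}\mid\cL(X)\in K\}.
\]
We write $\cJ_r$ for its part of order at most $r$.

The ring $\tilde R_r=R_r[\delta\bY]$ is a PV ring over $K$, and its Galois group $\tilde H_r$ maps onto $H_r$. For $\gamma\in\tilde H_r$, the matrix
\begin{equation}\label{cocycle}
c_\gamma=\bY^{-1}\bigl(\gamma(j_rX)-j_rX\bigr)\bY
\end{equation}
is $\sigma$-invariant by \eqref{X}. So it lies in $\mathfrak{gl}_n(C[t]/(t)^{r+1})$. Let $\fn_r$ be the $C$-span of the $c_\gamma$. Let $N_r$ be the smallest algebraic group whose Lie algebra contains $\fn_r$.

Each character $\chi$ of $\Lambda/q^{\mathbb Z}$ acts on $\cU$ by $e_a\mapsto\chi(a)e_a$. This action multiplies $\bY$ on the right by $\operatorname{diag}(\chi(a_1),\dots,\chi(a_n))$. These matrices form a diagonalizable subgroup $\mathbb T\subset H_r$, which is computable by (A1).

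\begin{prop}\label{structure}
For every $r\ge0$:
\begin{enumerate}
\item $\fn_r$ is an $H_r$-stable subspace of $\fh_r$;
\item $H_r=N_r\mathbb T$;
\item $[\fh_r,\fh_r]\subset\fn_r$ and $\dim(\fh_r/\fn_r)\le n$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Stability follows from the identity $c_{\gamma\gamma'}=c_\gamma+g_\gamma c_{\gamma'}g_\gamma^{-1}$. The map $\gamma\delta\gamma^{-1}-\delta$ is a $K$-linear derivation on $R_r$ that sends $\bY$ to $\bY c_\gamma$. Hence $c_\gamma\in\fh_r$.

(2) By (1), $N_r$ is a normal subgroup of $H_r$. Since $c_\gamma\in\Lie N_r$, the derivation $\gamma\delta\gamma^{-1}-\delta$ annihilates the ring of invariants $R'=R_r^{N_r}$. So $\gamma(\delta f)=\delta(\gamma f)$ for $f\in R'$ and $\gamma\in\tilde H_r$. In particular, $\delta f$ is fixed by the preimage of $N_r$ in $\tilde H_r$, so $\delta f\in R'$. Thus $\delta$ is an $H_r$-equivariant derivation of $R'$.

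Let $U\subset R'$ be a finite-dimensional $H_r$-stable $C$-subspace. By the torsor theorem, the equivariant $C$-linear maps $U\to R_r$ form a finite-dimensional $K$-space. This space contains all the $\delta^j|_U$. So every $f\in R'$ satisfies a linear differential equation in $\delta$ over $K$. After clearing denominators, Lemma~\ref{ramis} gives $R'\subset K\cE$.

Since $R'$ is $\mathbb T$-stable, it is spanned over $K$ by some of the $e_a$. Any $g\in H_r$ multiplies each of these $e_a$ by a nonzero constant, which depends multiplicatively on $a$. So $g$ agrees on $R'$ with a character of $\Lambda/q^{\mathbb Z}$. As $H_r/N_r$ acts faithfully on $R'$, we get $g\in N_r\mathbb T$.

(3) The kernel of the action of $H_r$ on $\fh_r/\fn_r$ is an algebraic group whose Lie algebra contains $\fn_r$. So it contains $N_r$. Since $\mathbb T$ is commutative, (2) gives $[\fh_r,\fh_r]\subset\fn_r$.

Let $\mathbb T'\supset\mathbb T^\circ$ be a maximal torus of $H_r$. It embeds in $\GL_n$, so $\dim\mathbb T'\le n$. The quotient of $H_r^\circ$ by $[H_r^\circ,H_r^\circ]\mathbb T'$ is a vector group, so every subspace of its Lie algebra is algebraic. Hence $\fn_r+\Lie\mathbb T'$ is an algebraic Lie algebra. By (2), it equals $\fh_r$.
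\end{proof}

Let $J'_r\subset D^{n^2}$ be the annihilator of $\fn_r$, and let $J'=\bigcup_rJ'_r$. Since $\fn_{r+1}$ maps onto $\fn_r$, the part of $J'$ of order at most $r$ is $J'_r$. By Proposition~\ref{structure}, $J$ is a subspace of $J'$ of codimension at most $n$.

\begin{prop}\label{bound}
Suppose that $\cJ$ is generated in order at most $r_0$.
\begin{enumerate}
\item For every $r$, the space $\fn_r$ consists of the $b\in\mathfrak{gl}_n(C[t]/(t)^{r+1})$ such that $\bY b\bY^{-1}$ is annihilated by $\cJ_r$.
\item The space $J'$ is a $D$-module generated in order at most $r_0$.
\item Every $D$-submodule of $J'$ of codimension at most $p$ is generated in order at most $r_0+p$. In particular, $J$ is generated in order at most $r_0+n$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Theta$ be the automorphism of the left $R[\Delta]$-module $R[\Delta]^{n^2}$ defined by $(\Theta\cL)(Z)=\cL(YZY^{-1})$. It preserves orders. Let $\cL\in K[\Delta]^{n^2}$ have order at most $r$. By \eqref{cocycle} and the Galois correspondence, $\cL\in\cJ$ if and only if $\Theta\cL$ annihilates $\fn_r$.

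So $\cJ_r$ is the space of $H_r$-invariants in $\Theta^{-1}(R_r\otimes_CJ'_r)$. This $R_r$-module is $H_r$-stable by Proposition~\ref{structure}(1). By descent along the torsor $\operatorname{Spec}R_r$, it is generated by its invariants. Therefore
\begin{equation}\label{descent}
\Theta(R\otimes_K\cJ_r)=R\otimes_CJ'_r\qquad\text{for all }r.
\end{equation}
This gives (1). It also shows that $R\otimes_CJ'$ is the $R[\Delta]$-module generated by $J'_{r_0}$, which is $R\otimes_CDJ'_{r_0}$. This gives (2).

For (3), let $Q\subset J'$ have codimension at most $p$, where we may assume $p\ge1$. Let $U_i$ be the span of the derivatives of order at most $i$ of the elements of $J'_{r_0}$. The images of the $U_i$ in $J'/Q$ increase strictly until they fill it. So $U_p\subset U_{p-1}+Q'$, where $Q'$ is the submodule generated by $Q\cap U_p$.

It follows that $U_{p-1}+Q'$ is a $D$-module, so it equals $J'$. Hence $Q=(Q\cap U_{p-1})+Q'=Q'$.
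\end{proof}

\begin{thm}\label{main}
There is an algorithm that takes as input $C$, $q$, derivations $\Delta$ as in \eqref{derivations}, and $A\in\GL_n(C(x))$. It computes an integer $r$, generators of $I_r$, and equations for $H_r$, such that:
\begin{enumerate}
\item $I_r$ generates the $\Delta$-ideal of all differential relations over $K$ among the entries of $Y$; and
\item the differential Galois group of \eqref{system} is
\[
G=\{g\in\GL_n(\hat C)\mid j_r(g)\in H_r(\hat C)\}.
\]
\end{enumerate}
If $\partial_i(q)=0$ for all $i$, the same holds with the base field $C(x)$ in place of $K$.
\end{thm}

\begin{proof}
Compute $Y$ by (A5). We first find $r$ and $\dim H_r$. For this purpose we may ramify. We may also replace $C$ by the algebraic closure of $C(s)$, where $s$ is transcendental and $\partial_i(s)=\kappa_is$, so that \eqref{s} holds. Neither operation changes $\dim H_r$ or the order in which $J$ is generated.

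By \eqref{X}, the entries of $X$ together with $1$ are the images of a basis under a morphism from a difference module of dimension $n^2+1$. Proposition~\ref{linrel} computes their linear differential relations over $B$. Dropping the last coordinate gives generators of $\cJ$. Let $r_0$ be their largest order, and put $r=r_0+n+1$. Then (1) and (2) hold, by Proposition~\ref{bound}(3) and Lemma~\ref{order}.

Next, compute $\cJ_r$ by (A3). Compute $\fn_r$ by Proposition~\ref{bound}(1) and (A5), and then $\Lie N_r$ by (A4). By Proposition~\ref{structure}(2), we now know $\dim H_r=\dim(\Lie N_r+\Lie\mathbb T)$.

Return to the original field $K$. Enumerate the differential polynomials of order at most $r$ over $B$, and use (A5) to keep those that vanish at $Y$. Stop when they generate an ideal $I'\subset I_r$ of dimension $\dim H_r$. The ideal $I_r$ is radical and equidimensional of this dimension, so it is an intersection of minimal primes of $I'$. Among the finitely many such intersections, it is the largest one whose generators vanish at $Y$. Finally, $H_r$ is the stabilizer of $I_r$ under right translation. Its equations are found by reduction modulo a Gr\"obner basis.

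Suppose now that all $\partial_i(q)=0$. Then $k$ is stable under $\Delta$, and Lemma~\ref{order} holds over $k$ with the same proof. The Galois group of $\bY$ over $k$ contains $H_r$ with codimension at most one. So the analogue of $J$ over $k$ has codimension at most $n+1$ in $J'$, and the same $r$ works. The relations over $k$ of order at most $r$ are obtained from $I_r$ by eliminating $\ell$, and the group is their stabilizer.
\end{proof}

\section{Differential equations with respect to $x$ and $q$}\label{xq}

In this section $\Delta=\{\delta,\partial\}$, where $\kappa_\partial=0$ and $\lambda=\partial(q)/q\ne0$. The main example is $C=\overline{\mathbb Q(q)}$ with $\partial|_C=q\frac{d}{dq}$. We make no computability assumption.

By Proposition~\ref{rigid}(1), $T_V=0$ for every non-elementary simple $V$, so we do not need \eqref{s}. By Lemma~\ref{socle}(2), for such a $V$ the module $\cD\otimes_kV$ has no $\sigma$-stable $\cD$-submodules other than $0$ and itself.

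\begin{thm}\label{classification}
Let $f\in C((x))$ satisfy a nontrivial linear $q$-difference equation over $C(x)$. The following are equivalent.
\begin{enumerate}
\item The series $f$ satisfies a nontrivial algebraic differential equation over $C(x)$ with respect to $\delta$ and $\partial^\circ$.
\item For some $\rho\ge1$, the series $f$ is a polynomial over $C(x^{1/\rho})$ in partial theta series \eqref{theta}.
\end{enumerate}
\end{thm}

We first treat linear equations. By Proposition~\ref{residues},
\[
\cE=(\sigma-1)\cE\oplus\mathsf H\oplus\mathsf P.
\]
Here $\mathsf P$ is a direct sum of \emph{polar blocks} $P_\beta[\ell]e_a$. The module $\mathsf H$ is a direct sum of \emph{heat blocks} $C[\ell]e_a$ with $a=cx^d$ and $d\ne0$; note that $x^je_a=e_{q^ja}$.

\begin{lem}\label{torsionfree}
The $D$-modules $\mathsf P$, $\mathsf P\otimes_C\mathsf H$, and $\mathsf H\otimes_C\mathsf H$ are torsion-free.
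\end{lem}

\begin{proof}
A tensor product of blocks is a block in the union of the variables, and the polynomials $h$ add. Let $\bar h_\delta$ and $\bar h_\partial$ be the parts of $h_\delta$ and $h_\partial$ of degrees $1$ and $2$. By \eqref{ea} and \eqref{polar}, the pair $(\bar h_\delta,\bar h_\partial)$ is
\[
\bigl(d\ell,\ \tfrac12\lambda d\ell^2\bigr)\qquad\text{or}\qquad\bigl(\xi+d\ell,\ \lambda\ell\xi+\tfrac12\lambda d\ell^2\bigr)
\]
for a heat block or a polar block, respectively.

For a polar block, the Jacobian of this pair is $\pm\lambda\xi$. For a product of two heat blocks, it is $\pm\lambda d_1d_2(\ell_2-\ell_1)$. So in both cases $\bar h_\delta$ and $\bar h_\partial$ are algebraically independent. The same holds for the product of a polar block and a heat block, as one sees by setting the heat variable to zero.

Let $\cL=\sum c_{ij}\delta^i\partial^j\ne0$, and let $p$ be the largest value of $i+2j$ that occurs. If $g\neq0$ has leading form $\bar g$, then the leading form of $\cL(g\omega)$ is $\bar g\sum_{i+2j=p}c_{ij}\bar h_\delta^i\bar h_\partial^j$. This is nonzero.
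\end{proof}

If $a=cx^d$ with $d\ne0$, then $\sigma-1$ is bijective on $C((x))[\ell]e_a$. Its inverse $\Sigma$ is $-\sum_{i\ge0}\sigma^i$ if $d>0$, and $\sum_{i<0}\sigma^i$ if $d<0$. We obtain a $D$-linear map $\Sigma:\mathsf H\to\cU$. Since
\[
\sigma^i\bigl(g(\ell)e_a\bigr)=g(\ell+i)\,c^iq^{d\binom i2}x^{di}\,e_a\qquad(i\in\mathbb Z),
\]
we have
\begin{equation}\label{sigmaH}
\Sigma(\mathsf H)\subset\bigoplus_{a\in\Lambda/q^{\mathbb Z}}\mathcal A[\ell]e_a,
\end{equation}
where $\mathcal A$ is the $k$-algebra generated by the series \eqref{theta} with $d\in\mathbb Z$. Put $\cE_1=\cE+\cE\cdot\Sigma(\mathsf H)$. This $\cE$-module is stable under $\sigma$ and $\Delta$.

Because $\cE$ is $\sigma$-simple with constants $C$, the usual shortest-relation argument gives the following fact:
\begin{itemize}
\item[($*$)] In an $\cE$-module with a bijective semilinear action of $\sigma$, invariant elements that are independent over $C$ are independent over $\cE$.
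\end{itemize}
Now $\Sigma$ embeds $\mathsf H$ in $(\cU/\cE)^\sigma$, since $\mathsf H\cap(\sigma-1)\cE=0$. So ($*$) gives $\cE_1/\cE\simeq\cE\otimes_C\mathsf H$.

\begin{lem}\label{linearpde}
Every holonomic element of $\cU$ that is annihilated by a nonzero element of $\cD$ belongs to $\cE_1$.
\end{lem}

\begin{proof}
Apply the snake lemma for $\sigma-1$ to $0\to\cE\to\cE_1\to\cE\otimes_C\mathsf H\to0$. The connecting map is the inclusion $\mathsf H\subset\mathsf H\oplus\mathsf P$. We obtain an exact sequence of $D$-modules
\[
0\to\mathsf P\to\cE_1/(\sigma-1)\cE_1\to(\mathsf H\oplus\mathsf P)\otimes_C\mathsf H\to0.
\]
Its middle term is torsion-free by Lemma~\ref{torsionfree}. Since $\cU^\sigma=C$, the map $\sigma-1$ embeds $(\cU/\cE_1)^\sigma$ in that middle term. So $(\cU/\cE_1)^\sigma$ is torsion-free over $D$.

The ring $\cD$ is an Ore domain. Hence the elements in the statement form a $\sigma$-stable $\cD$-submodule of $\cU$, which is also stable under multiplication by each $e_a$. Suppose that its image $Q$ in $\cU/\cE_1$ is nonzero. Then $Q$ contains a simple difference module $V$.

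If $V$ were not elementary, the free module $\cD\otimes_kV$ would embed in the torsion module $Q$. So $V=kg$ with $\sigma(g)=ag$ for some $a\in\Lambda$. Then $z=e_a^{-1}g$ is a nonzero $\sigma$-invariant element of $Q$. Its derivatives are dependent over $B$, hence over $C$ by ($*$). This contradicts the first paragraph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classification}]
Put $\vartheta=\delta/|d|$. Every series \eqref{theta} is annihilated by the heat operator $\partial^\circ-\frac{\partial c}{c}\vartheta-d\lambda\binom{\vartheta}{2}$. The differentially algebraic Puiseux series form a field, so (2) implies (1).

Assume (1). Ramify and choose $\Gamma$ so that $f$ is a holonomic element of $\cU$. Let \eqref{system} be the companion system of its minimal equation over $k$. Since $\partial^\circ=\partial-\lambda\ell\delta$, the series $f$ is $\Delta$-algebraic over $K$.

\smallskip\noindent\emph{Step 1: the entries of $X$ lie in $\cE_1$.}
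Because $\ell$ is transcendental over $C((x))$, the equation of $f$ is still minimal over $K$. So the $H$-orbit of $f$ spans its solution space. By Zariski density, the $G$-orbit of $f$ spans the solution space over $\hat C$. Every element of this orbit satisfies the same differential equation as $f$.

Hence all the entries of $Y$ are $\Delta$-algebraic. As there are two derivations, this means that $\dim H_r=\dim R_r=O(r)$. By \eqref{descent}, the derivatives of $X$ of order at most $r$ span, modulo $K$, a $K$-space of dimension $\dim\fn_r=O(r)$. Each entry of $X$ has $\binom{r+2}{2}$ such derivatives, so it satisfies a linear differential equation. Lemma~\ref{linearpde} now applies.

\smallskip\noindent\emph{Step 2: $N_0$ is a vector group.}
Write $X=X_0+\sum_{j\ge1}X_jz_j$, where the $X_j$ are matrices over $\cE$ and $z_j=\Sigma(u_j)$. We take the $u_j\in\mathsf H\cap Be_{a'_j}$ to be independent over $C$. Then $1$ and the $z_j$ are independent over $\cE$. Since $X$ has entries in $C((x))[\ell]$, the entries of $X_0$ lie in $B$, and those of $X_j$ lie in $Be_{a'_j}^{-1}$.

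Comparing coefficients of $z_j$ in \eqref{X} gives $\sigma(X_j)=AX_jA^{-1}$ for $j\ge1$. So $X_j=Yb_jY^{-1}$ with $b_j\in\mathfrak{gl}_n(C)$.

Extend $\gamma\in\tilde H_0$ to the PV ring generated by $\tilde R_0$, $\cE$, and the $z_j$. Then $\gamma(e_{a'_j})=\chi_je_{a'_j}$ and $\gamma(z_j)=\chi_jz_j+\zeta_j$ for some $\chi_j\in C^\times$ and $\zeta_j\in C$. Therefore
\[
g_\gamma b_jg_\gamma^{-1}=\chi_j^{-1}b_j\qquad\text{and}\qquad c_\gamma=\sum_j\chi_j^{-1}\zeta_jb_j.
\]
So $\fn_0$ is a submodule of a sum of one-dimensional representations of $H$, and it is spanned by eigenvectors of $H$.

Each $a'_j$ has infinite order in $\Lambda/q^{\mathbb Z}$. Hence each of these eigenvectors is conjugate under $\mathbb T$ to all its nonzero multiples, and so it is nilpotent. If $b$ and $b'$ are two of them, the unipotent element $\exp(b')\in H$ acts trivially on the line $Cb$. So $[b,b']=0$, and $N_0=\exp(\fn_0)$ is a vector group.

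\smallskip\noindent\emph{Step 3: conclusion.}
The ring $R_B=B[Y,1/\det Y]$ is a PV ring over $k$ that contains $\ell$, so its spectrum is an $H$-torsor over $B$. By the proof of Proposition~\ref{structure}(2), we have $R_B^{N_0}\subset K\cE\cap\cU=\cE$.

A torsor under a vector group over an affine base is trivial. So $R_B$ is generated over $R_B^{N_0}$ by elements $z$ such that $\gamma(z)-z\in C$ for all $\gamma\in N_0$. For such a $z$, the element $\sigma(z)-z$ is $N_0$-invariant, so it lies in $\cE$.

The derivatives of $z$ of order at most $r$, together with $\cE$, generate a PV ring over $k$. This ring has dimension $O(r)$, since it is contained in $\cE R_r$. Its automorphisms that fix $\cE$ translate these $\binom{r+2}{2}$ derivatives by constants. They form a linear subspace of $C^{\binom{r+2}{2}}$, which is proper for large $r$. Hence $\cL(z)\in\cE$ for some nonzero $\cL\in D$.

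Every element of $\cE$ satisfies a linear differential equation over $B$, so Lemma~\ref{linearpde} gives $z\in\cE_1$. Thus $f\in R_B\subset\cE[\Sigma(\mathsf H)]$. By \eqref{sigmaH}, $f\in\bigoplus_a\mathcal A[\ell]e_a$. Since $f\in C((x))$, we conclude that $f\in\mathcal A$. Undoing the ramification gives (2).
\end{proof}

At the opposite extreme, there are no differential relations beyond the algebraic ones.

\begin{prop}\label{semisimple}
If $H^\circ$ is semisimple, then $G=H(\hat C)$.
\end{prop}

\begin{proof}
By Lemma~\ref{order}, it suffices to show that $J_0$ generates $J$, and for this we may ramify. By Proposition~\ref{structure}(3), $\fn_0=\fh_0$, so $J'_0=J_0$.

Let $Q$ be the $K$-span of the entries of $X$ in $K\cU/K$. By \eqref{descent}, $Q$ corresponds under Tannakian duality to the adjoint representation of $H$. That representation is semisimple and has no one-dimensional constituent. By Lemma~\ref{schur}, we can therefore write $Q=\bigoplus_jK\otimes_kV_j$, with each $V_j$ simple and non-elementary.

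If the map $\bigoplus_j\cD\otimes_kV_j\to K\cU/K$ had a nonzero kernel, that kernel would contain some $V[\ell]$ with $V$ simple. By Lemma~\ref{socle}(1), this submodule would lie in $\bigoplus_jV_j[\ell]\subset Q$, where the map is injective. So the kernel is zero, and $\cJ$ is generated in order $0$. By Proposition~\ref{bound}(2), $J\subset J'=DJ_0$.
\end{proof}

\section{Examples}\label{examples}

We take $C=\overline{\mathbb Q(q)}$ and $\Delta=\{\delta,\partial\}$ as in \S\ref{xq}, with $\partial(q)=q$.

\subsection{Example}\label{heat-ex}
For $d\ge1$, consider
\[
A=\begin{pmatrix}1&1+x+\dots+x^{d-1}\\0&x^d\end{pmatrix},\qquad Y=\begin{pmatrix}1&z\\0&e\end{pmatrix},
\]
where $e=e_{x^d}$, $w=\sum_{j=0}^{d-1}x^je$, and $z=\Sigma(w)$. The terms of $w$ generate the $d$ heat blocks of $Be$. On the $j$-th block we have $h_\delta=j+d\ell$ and $h_\partial=j\ell+d\binom{\ell}{2}$. Eliminating $\ell$ shows that this block is $D/D\mathcal H_j$, where
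\[
\mathcal H_j=2d\,\partial-\delta^2+d\,\delta-j(d-j).
\]
By Proposition~\ref{residues}, an operator $\cL\in D$ satisfies $\cL(z)\in K[e,e^{-1}]$ if and only if $\cL\in\bigcap_jD\mathcal H_j$. The $\mathcal H_j$ differ by integers, so this left ideal is generated by the product of the distinct $\mathcal H_j$. Since $\delta(e)/e$ and $\partial(e)/e$ lie in $K$, we find that
\[
G=\left\{\begin{pmatrix}1&\zeta\\0&\alpha\end{pmatrix}\ \middle|\ \alpha\ne0,\ \ \delta(\alpha)=\partial(\alpha)=0,\ \ \Bigl(\prod_{0\le j\le d/2}\mathcal H_j\Bigr)(\zeta)=0\right\}.
\]
So the three possibilities of \cite[Cor.~6.4]{AZ} become infinitely many once $q$ varies. Polynomials in the heat operator also appear in Zwegers' equations for Appell functions of higher level \cite{Zwe}.

\subsection{Example}
In \cite[\S9.4]{AZ} it is shown that a second-order equation attached to the colored Jones polynomial of a twist knot has Galois group $\mathrm{SL}_2$ over $k$. Its Galois group over $K$ is a normal subgroup of codimension at most one, so it is again $\mathrm{SL}_2$. By Proposition~\ref{semisimple}, $G=\mathrm{SL}_2(\hat C)$. Thus every polynomial differential relation in $x$ and $q$ among the entries of its fundamental matrix $Y$ follows from the formula for $\det Y$.

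\end{document}
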